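\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\T}{\mathbf T}
\newcommand{\bD}{\overline{\mathbf D}}
\newcommand{\FC}{\mathbf F_\ast\mathbf C}
\newcommand{\bFC}{\overline{\mathbf F_\ast\mathbf C}}
\newcommand{\spaces}{\mathbf{Spaces}}
\newcommand{\alg}[1]{\mathbf{Alg}^{#1}}
\newcommand{\halg}[1]{\mathbf{Alg}_h^{#1}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

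\title[From semi-theories to algebraic theories]
{From semi-theories to algebraic theories\\ by a retract argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{INTRO}

Segal's $\Gamma$-spaces \cite{segal} encode a homotopy coherent commutative
multiplication without naming any homotopies. One takes a diagram of spaces
$X$ indexed by the finite pointed sets $[n]=\{0,\dots,n\}$ and asks that
certain maps $X[n]\to X[1]^n$ be weak equivalences. Badzioch \cite{B05}
isolated the part of this definition that makes sense for other indexing
categories.

\begin{definition}
An \emph{unpointed semi-theory} is a category $\C$ on the objects
$[1],[2],\dots$ with specified \emph{projections}
$p^n_1,\dots,p^n_n\colon[n]\to[1]$, where $p^1_1=\id$. A \emph{pointed
semi-theory} has one more object $[0]$, which is a zero object. A
semi-theory of either kind is an \emph{algebraic theory} if the projections
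make each $[n]$ a product of $n$ copies of $[1]$. Maps of semi-theories are
functors that fix the objects and preserve the projections.
\end{definition}

Simplicial objects in semi-theories are regarded as categories enriched in
simplicial sets. A map between them is a \emph{weak equivalence} if it is one
on every space of morphisms.

\begin{definition}
Let $\C$ be a (simplicial) semi-theory. The \emph{Segal maps} of a
(simplicial) functor $X\colon\C\to\spaces$ are
$$\sigma_n=(X(p^n_1),\dots,X(p^n_n))\colon X[n]\lra X[1]^n,$$
including $\sigma_0\colon X[0]\to\ast$ in the pointed case. The functor $X$ is
a \emph{homotopy algebra} if they are all weak equivalences, and a
\emph{strict algebra} if they are all isomorphisms.
\end{definition}

Write $\halg{\C}\supseteq\alg{\C}$ for the categories of homotopy algebras and
strict algebras. Their \emph{homotopy categories} are obtained by inverting
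the objectwise weak equivalences. The purpose of this note is to give a short
proof of the main theorem of \cite{B05}.

\begin{theorem}[{\cite[1.5]{B05}}]
\label{MAIN 1}
To each pointed or unpointed semi-theory $\C$ one can assign, functorially, a
simplicial algebraic theory $\bFC$ of the same kind such that $\halg{\C}$ and
$\alg{\bFC}$ have equivalent homotopy categories.
\end{theorem}

The theory $\bFC$ will be the same as Badzioch's, and we also recover his
application of the theorem.

\begin{theorem}[{\cite[1.6]{B05}}]
\label{MAIN 2}
Let $G\colon\C\to\C'$ be a map of semi-theories. Restriction
$G^\ast\colon\halg{\C'}\to\halg{\C}$ is an equivalence on homotopy categories
if and only if $\bFC\to\overline{\mathbf F_\ast\C'}$ is a weak equivalence.
\end{theorem}

The idea is the following. Replace $\C$ by its free resolution $\FC$, and a
homotopy algebra by its bar resolution $X$. In a free category every morphism
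is a monomorphism, so the Segal maps of $X$ are injective. They are therefore
acyclic \emph{cofibrations}, and the action of $\FC$ can be extended along
them. This embeds $X$ by a weak equivalence in a strict algebra. The extension
can be made over the universal strict algebra $KX$ receiving a map from $X$.
Then $X\to KX$ is a retract of the embedding, and hence is a weak equivalence.

\vskip .3cm
\noindent{\bf Relationship to earlier proofs.\ }
For algebraic theories, homotopy algebras can be made strict without changing
the theory. This rigidification theorem is due to Badzioch \cite{B02}, and was
extended by Bergner \cite{bergner} and Rosick\'y \cite{rosicky}. The proof of
Theorem~\ref{MAIN 1} in \cite{B05} uses a Bousfield localization and the
arguments of \cite{B02} to reduce to the map $X\to KX$ for corepresentable
$X$. That map is then analyzed with two filtrations of a set of trees and a
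cosimplicial decomposition of mapping spaces. Corrigan-Salter \cite{CS}
follows the same plan in his extension to finite product sketches. One can
also approach the theorem through $\infty$-categorical algebraic theories
(\cite[5.5.8]{lurie}, \cite[Appendix B]{GGN}), but the return to strict
algebras then calls for a strict model of the theory and for the
rigidification theorem \cite[5.5.9]{lurie}.

Here $X$ is a homotopy algebra from the start, so no localization is needed,
and $KX$ is used only through its universal property. The only model
structure involved is that of simplicial sets. The rigidification theorem is
a consequence of the argument (Corollary~\ref{RIGID}) and not an input.

The tools are old. The resolution $\FC$ is due to Dwyer and Kan \cite{DK}, and
the plan of passing through it to $\bFC$ is Badzioch's. The bar construction
is used as in May \cite{may}. Extension of a free structure along an acyclic
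cofibration is the homotopy invariance principle of Boardman and Vogt
\cite{BV}. We prove it with an endomorphism object of a diagram, as is done
for operads by Rezk \cite{rezk-thesis} and Berger and Moerdijk
\cite[3.5]{BM}, and for props by Fresse \cite{fresse} and Johnson and Yau
\cite{JY}. A transfer theorem for Segal-type objects in chain complexes
appears in \cite[Theorem 18]{NW}. What is new, to our knowledge, is the use of
injective Segal maps, together with Quillen's retract argument, to derive the
theorem from this principle.

\vskip .3cm
\noindent{\bf Organization of the paper.\ }
Section~\ref{COMPLETION} recalls some universal algebra.
Section~\ref{RESOLUTION} reduces Theorem~\ref{MAIN 1} to Lemma~\ref{UNIT},
which is proved in Section~\ref{PF LEMMA}. Section~\ref{COMPARISON} deduces
Theorem~\ref{MAIN 2} and is not needed for Theorem~\ref{MAIN 1}.
Semi-theories are unpointed until Section~\ref{POINTED}, which treats the
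pointed case.

\vskip .3cm
\noindent{\bf Notation.\ }

(i) Spaces are simplicial sets. For a simplicial semi-theory $\D$ we write
$\D(n,m)$ for the space of morphisms $[n]\to[m]$, and $\D_k$ for the
semi-theory in dimension $k$. A \emph{$\D$-diagram} is a simplicial functor
$X\colon\D\to\spaces$. Equivalently, it is a sequence of functors
$X_k\colon\D_k\to\mathbf{Sets}$ with compatible simplicial operators.

(ii) Weak equivalences of diagrams are objectwise. A diagram weakly
equivalent to a homotopy algebra is a homotopy algebra. A functor preserving
weak equivalences is a \emph{homotopy equivalence} if there is such a functor
in the opposite direction for which both composites are joined to the
identities by chains of natural weak equivalences. It then induces an
equivalence of homotopy categories.

(iii) Besides the elementary homotopy theory of simplicial sets we use two
standard facts \cite[I.5, IV.1]{GJ}. First, if $U\to V$ is an injective weak
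equivalence and $Y\to Z$ is a Kan fibration, then
\begin{equation}
\label{SM7}
\Map(V,Y)\lra\Map(U,Y)\times_{\Map(U,Z)}\Map(V,Z)
\end{equation}
is an acyclic fibration. Second, the diagonal takes levelwise weak
equivalences of simplicial spaces to weak equivalences.

\section{Completion and strict algebras}
\label{COMPLETION}

The following statement involves no homotopy theory; compare Lawvere
\cite{lawvere}.

\begin{proposition}
\label{COMPL}
Let $\D$ be a simplicial semi-theory.
\begin{enumerate}
\item There are a simplicial algebraic theory $\bD$ and a map
$\Phi\colon\D\to\bD$, natural in $\D$, such that
$\Phi^\ast\colon\alg{\bD}\to\alg{\D}$ is an isomorphism of categories.
\item Every $\D$-diagram $X$ has a map $\eta\colon X\to KX$ to a strict
algebra through which each map from $X$ to a strict algebra factors uniquely.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\D$ is discrete and diagrams take values in sets. Consider
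the variety of algebras $\mathcal V$ with an $n$-ary operation $\varphi_i$ for
each morphism $\varphi\colon[n]\to[m]$ and each $1\le i\le m$, subject to the
identities
$$(p^n_i)_1(x)=x_i=(\id_{[n]})_i(x),\qquad
(\psi\varphi)_i(x)=\psi_i(\varphi_1(x),\dots,\varphi_m(x))$$
in the variables $x=(x_1,\dots,x_n)$. A $\mathcal V$-structure on a set $S$ is
exactly a functor $[n]\mapsto S^n$ on $\D$ that sends $p^n_i$ to the $i$-th
projection.

Let $\bD(n,m)$ be the set of $m$-tuples in the free $\mathcal V$-algebra on
$x_1,\dots,x_n$, with substitution as composition and the $x_i$ as
projections. Put $\Phi(\varphi)=(\varphi_1(x),\dots,\varphi_m(x))$. A strict
algebra $A$ over either $\D$ or $\bD$ consists of a $\mathcal V$-algebra
$A[1]$ and, for $n>1$, sets $A[n]$ with bijections $A[n]\cong A[1]^n$. This
gives (1).

For (2), let $KX[1]$ be the $\mathcal V$-algebra generated by the set $X[1]$
with the relations $\varphi_i(\sigma_n y)=X(p^m_i\varphi)(y)$ for all
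$\varphi\colon[n]\to[m]$, $i\le m$ and $y\in X[n]$. Put $KX[n]=KX[1]^n$. A map
from $X$ to a strict algebra is determined by its component at $[1]$, and the
relations express its naturality.

Both constructions are natural with respect to maps of semi-theories. For
simplicial $\D$ we apply them in each dimension.
\end{proof}

\section{Free resolutions}
\label{RESOLUTION}

\begin{definition}
\label{FREE}
A simplicial semi-theory $\D$ is \emph{free} if each $\D_k$ is a free
category, the degeneracies take generators to generators, and the projections
$p^n_i$ with $n>1$ are distinct generators of $\D_0$.
\end{definition}

Let $\C$ be a semi-theory. As in \cite[1.1]{B05}, we take its projections to
be distinct (see Remark~\ref{SAME} otherwise). Let $U$ be the forgetful
functor from categories on the objects $[1],[2],\dots$ to reflexive graphs on
these vertices, and let $L$ be its left adjoint. Thus $LU\C$ is the free
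category on the non-identity morphisms of $\C$. The comonad $LU$ yields an
augmented simplicial category \cite[2.5]{DK}
$$\Psi\colon\FC\lra\C,\qquad \mathbf F_k\C=(LU)^{k+1}\C.$$
Its projections, for $n>1$, are the generators of $\mathbf F_0\C$ given by the
$p^n_i$, together with their degeneracies. All this is functorial in $\C$.

Each degeneracy is injective and is obtained by applying $L$ to a map of
graphs, so it preserves generators. Hence $\FC$ is free. The unit of the
adjunction gives $U\FC\to U\C$ an extra degeneracy, so $\Psi$ is a weak
equivalence.

\begin{proposition}
\label{BAR}
If $\Psi\colon\D\to\C$ is a weak equivalence of simplicial semi-theories, then
$\Psi^\ast\colon\halg{\C}\to\halg{\D}$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
For a family of spaces $S=(S[n])$ let $M_\D S=\coprod_n\D(n,-)\times S[n]$ be
the free $\D$-diagram on $S$, and define $M_\C$ likewise. For a $\D$-diagram
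$Y$ form the bar constructions
$$W_\D Y=\diag(r\mapsto M_\D M_\D^{\,r}Y),\qquad
W_\C Y=\diag(r\mapsto M_\C M_\D^{\,r}Y),$$
with forgetful functors omitted. For $Y$ and for a $\C$-diagram $X$ there are
natural maps
$$Y\xleftarrow{\ \varepsilon\ }W_\D Y\xrightarrow{\ \beta\ }\Psi^\ast W_\C Y,
\qquad W_\C\Psi^\ast X\xrightarrow{\ \varepsilon'\ }X.$$
The augmentation $\varepsilon$ is a weak equivalence because objectwise it has
an extra degeneracy. The map $\beta$ is one because $M_\D S\to M_\C S$ is a
weak equivalence for every $S$. For $Y=\Psi^\ast X$ we have
$\varepsilon'\beta=\varepsilon$, so $\varepsilon'$ is a weak equivalence too.
It follows that $W_\C$ preserves weak equivalences and homotopy algebras, and
is a homotopy inverse of $\Psi^\ast$.
\end{proof}

The main step is the next lemma, whose proof is in Section~\ref{PF LEMMA}.

\begin{lemma}
\label{UNIT}
Let $\D$ be free and let $X$ be a homotopy $\D$-algebra whose Segal maps are
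injective. Then $\eta\colon X\to KX$ is a weak equivalence.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{MAIN 1}]
Put $\D=\FC$. We show that both functors in
\begin{equation}
\label{CHAIN}
\halg{\C}\xrightarrow{\ \Psi^\ast\ }\halg{\FC}
\xleftarrow{\ \Phi^\ast\ }\alg{\bFC}
\end{equation}
are homotopy equivalences. By Propositions \ref{COMPL} and \ref{BAR} it
remains to find a homotopy inverse of the inclusion
$\alg{\D}\subseteq\halg{\D}$.

Let $Y$ be a homotopy $\D$-algebra and write $W=W_\D$. In dimension $k$ the
diagram $WY$ is a disjoint union of functors $\D_k(n,-)$. Since $\D_k$ is a
free category, composition with $p^m_1$ is an injection
$\D_k(n,m)\to\D_k(n,1)$. So the homotopy algebra $WY$ has injective Segal
maps, and by Lemma~\ref{UNIT} we have natural weak equivalences
$$Y\xleftarrow{\ \varepsilon\ }WY\xrightarrow{\ \eta\ }KWY.$$
In particular $KW\colon\halg{\D}\to\alg{\D}$ preserves weak equivalences. If
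$Y$ is strict, then $\varepsilon$ factors through $\eta$ by a natural map of
strict algebras $KWY\to Y$, which is a weak equivalence by two out of three.
Thus $KW$ is the required inverse.
\end{proof}

\begin{remark}
\label{SAME}
For the free category $\mathbf F_k\C$, the variety of Section~\ref{COMPLETION}
is given by the operations $\alpha_i$, where $\alpha$ is a generator other
than a projection, with no identities. Terms in these operations are the trees
of \cite[\S3]{B05}. So $\bFC$ is the theory constructed there, and its
projections are distinct.

If the projections of $\C$ are allowed to coincide, take $U$ to be the
forgetful functor from semi-theories to reflexive graphs. Its left adjoint
adds the projections as new generators. The resulting resolution is free, and
the proofs are unchanged.
\end{remark}

\section{Comparison of algebraic theories}
\label{COMPARISON}

Theorem~\ref{MAIN 2} requires one more fact, which is due to Schwede
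\cite[3.4]{schwede} and Rezk \cite[8.6]{rezk}. We include a direct proof.

\begin{lemma}
\label{THEORIES}
A map $H\colon\T\to\T'$ of simplicial algebraic theories is a weak equivalence
if and only if $H^\ast\colon\alg{\T'}\to\alg{\T}$ is an equivalence on
homotopy categories.
\end{lemma}

\begin{proof}
Let $N_\T S$ be the free strict $\T$-algebra on a space $S$. In dimension $k$
it is the free $\T_k$-algebra on the set $S_k$. If $S$ is a set with $n\ge1$
elements, then $N_\T S=\T(n,-)$.

Suppose $H$ is a weak equivalence. Then $N_\T S\to N_{\T'}S$ is a weak
equivalence for finite sets $S$, hence for all sets by filtered colimits, and
hence for all spaces by taking diagonals. The diagonal of a simplicial strict
algebra is strict. So the proof of Proposition~\ref{BAR}, with $N_\T,N_{\T'}$
in place of $M_\D,M_\C$, shows that $H^\ast$ is a homotopy equivalence.

For the converse, write $[-,-]$ for morphisms in the homotopy categories. We
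claim that $[\T(n,-),A]\cong\pi_0A[n]$ for strict $A$. Let $S=\{1,\dots,n\}$.
A vertex of $A[n]$ is a map $N_\T S\to A$, and an edge is a map
$N_\T(S\times\Delta[1])\to A$. Being defined dimensionwise, $N_\T$ preserves
simplicial homotopies, so $N_\T(S\times\Delta[1])\to N_\T S$ is a weak
equivalence. The two end inclusions are sections of it and therefore agree in
the homotopy category. We get a natural map $\pi_0A[n]\to[\T(n,-),A]$, and
evaluation at the class of $\id_{[n]}$ is its inverse by Yoneda's lemma.

Under these bijections the composite
$$[\T'(n,-),B]\lra[H^\ast\T'(n,-),H^\ast B]\lra[\T(n,-),H^\ast B]$$
is the identity of $\pi_0B[n]$. If $H^\ast$ is an equivalence on homotopy
categories, then the first map is bijective, hence so is the second, and every
object is isomorphic to some $H^\ast B$. So $\T(n,-)\to H^\ast\T'(n,-)$ is
invertible in the homotopy category. Evaluating at $[m]$ shows that
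$\T(n,m)\to\T'(n,m)$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN 2}]
The homotopy equivalences \eqref{CHAIN} commute with the restriction functors
induced by $G$. Apply Lemma~\ref{THEORIES} to
$\bFC\to\overline{\mathbf F_\ast\C'}$.
\end{proof}

\begin{corollary}[\cite{B02}]
\label{RIGID}
For an algebraic theory $\T$, the inclusion $\alg{\T}\subseteq\halg{\T}$ is an
equivalence on homotopy categories.
\end{corollary}

\begin{proof}
For any $\D$, Yoneda's lemma identifies $\Phi\colon\D(n,-)\to\bD(n,-)$ with
the map $\eta$ of the diagram $\D(n,-)$. In particular
$\overline{\T}\cong\T$. Now let $\D=\mathbf F_\ast\T$. Then
$\D(n,-)\simeq\T(n,-)$ is a homotopy algebra with injective Segal maps, so
$\Phi$ is a weak equivalence by Lemma~\ref{UNIT}. Since $\Psi$ factors as
$\D\to\bD\to\overline{\T}\cong\T$, the map $\bD\to\T$ is a weak equivalence.
By Lemma~\ref{THEORIES} and \eqref{CHAIN}, the functors
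$\alg{\T}\to\alg{\bD}\to\halg{\D}$ and $\halg{\T}\to\halg{\D}$ are
equivalences on homotopy categories, and the claim follows.
\end{proof}

\section{Proof of Lemma \ref{UNIT}}
\label{PF LEMMA}

We first check the familiar lifting property of free simplicial categories,
keeping track of the projections.

\begin{lemma}
\label{SECTION}
Let $\pi\colon\E\to\D$ be a map of simplicial semi-theories which is an
acyclic fibration on every space of morphisms. If $\D$ is free, then there is
a map of simplicial semi-theories $\gamma\colon\D\to\E$ with $\pi\gamma=\id$.
\end{lemma}

\begin{proof}
We define functors $\gamma_k\colon\D_k\to\E_k$ inductively by giving their
values on generators. Let $\gamma_0$ send each projection to the corresponding
projection, and each other generator to any lift.

Suppose $\gamma_0,\dots,\gamma_{k-1}$ are sections of $\pi$ commuting with the
simplicial operators between these dimensions. They define a section of
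$\E(n,m)\to\D(n,m)$ over the $(k-1)$-skeleton. As $\pi$ is an acyclic
fibration, this extends to a section $t$ over all of $\D(n,m)$. Let $\gamma_k$
be the functor that agrees with $t$ on the generators of $\D_k$. The equations
$$\pi\gamma_k=\id,\qquad d_i\gamma_k=\gamma_{k-1}d_i,\qquad
\gamma_ks_i=s_i\gamma_{k-1}$$
are equations between functors, so they can be checked on generators. There
they hold because $t$ is a simplicial section and $s_i$ preserves generators.
\end{proof}

\begin{lemma}
\label{FACTOR}
Let $\D$ and $X$ be as in Lemma~\ref{UNIT}. Every map $f\colon X\to B$ to a
strict algebra factors as
$$X\xrightarrow{\ j\ }A\xrightarrow{\ q\ }B$$
where $A$ is a strict algebra and $j$ is a weak equivalence.
\end{lemma}

\begin{proof}
Identify $B[n]$ with $B[1]^n$. Factor the map of spaces $f_1$ as an injective
weak equivalence $u\colon X[1]\to Z$ followed by a Kan fibration
$v\colon Z\to B[1]$, and put
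$$j_n=u^n\sigma_n\colon X[n]\lra Z^n,\qquad q_n=v^n\colon Z^n\lra B[n].$$
Then $q_nj_n=f_n$ and $q_n$ is a Kan fibration. By the hypothesis on $X$, the
map $j_n$ is an injective weak equivalence. It remains to make $\D$ act on the
spaces $Z^n$.

Let $\E(n,m)\subseteq\D(n,m)\times\Map(Z^n,Z^m)$ be the space of pairs
$(\varphi,a)$ such that
$$a\,j_n=j_m\,X(\varphi),\qquad q_m\,a=B(\varphi)\,q_n.$$
Such pairs are closed under composition, and they include the identities and
the pairs $(p^n_i,\pr_i)$. With the latter as projections, $\E$ is a
simplicial semi-theory, and $\pi(\varphi,a)=\varphi$ is a map $\E\to\D$. By
definition there is a pullback square
$$\xymatrix{
\E(n,m)\ar[r]\ar[d]_\pi & \Map(Z^n,Z^m)\ar[d]\\
\D(n,m)\ar[r] & \Map(X[n],Z^m)\times_{\Map(X[n],B[m])}\Map(Z^n,B[m])
}$$
whose lower map is $\varphi\mapsto(j_mX(\varphi),B(\varphi)q_n)$. This lands
in the fiber product because $f$ is natural. The right-hand map is an acyclic
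fibration by \eqref{SM7}, hence so is $\pi$.

Lemma~\ref{SECTION} gives a section $\varphi\mapsto(\varphi,A(\varphi))$ of
$\pi$. Its second component is a $\D$-diagram $A$ with $A[n]=Z^n$ and
$A(p^n_i)=\pr_i$, that is, a strict algebra. The equations defining $\E$ say
that $j$ and $q$ are maps of diagrams.
\end{proof}

\begin{proof}[Proof of Lemma \ref{UNIT}]
Factor $\eta\colon X\to KX$ as $qj$ by Lemma~\ref{FACTOR}. Since $A$ is
strict, $j=r\eta$ for some $r\colon KX\to A$. Then $qr\eta=\eta$, so $qr=\id$
by the universal property of $\eta$. The diagram
$$\xymatrix{
X\ar@{=}[r]\ar[d]_\eta & X\ar@{=}[r]\ar[d]_j & X\ar[d]^\eta\\
KX\ar[r]^-r & A\ar[r]^-q & KX
}$$
exhibits $\eta$ as a retract of the weak equivalence $j$.
\end{proof}

\section{The pointed case}
\label{POINTED}

Now let all semi-theories be pointed, and let $n$ and $m$ also take the value
$0$. The argument has to be supplemented in four places.

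\vskip .2cm
\noindent{\bf Completion.\ }
The variety $\mathcal V$ acquires a single constant $c$, given by the morphism
$[0]\to[1]$. Since $[0]$ is initial in $\D$, the identities imply
$\varphi_i(c,\dots,c)=c$ for every operation. So the free algebra on the empty
set is a point, and $\bD$ is pointed. The proof of Proposition~\ref{COMPL} is
otherwise the same.

\vskip .2cm
\noindent{\bf Resolution.\ }
As in \cite[\S9]{B05}, ``free category'' in Definition~\ref{FREE} now means a
free category on $[1],[2],\dots$ to which the object $[0]$ and a new zero
morphism between every two objects have been adjoined. Functors that fix the
objects preserve zero morphisms. So a functor from such a category to a
pointed semi-theory is still freely determined by its values on generators,
which is all that the proof of Lemma~\ref{SECTION} uses.

In other words, this construction is left adjoint to the functor $U$ taking a
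category with zero object $[0]$ to the reflexive graph of all its morphisms
between $[1],[2],\dots$. Define $\FC$ by this adjunction. As before, it is
free and $\Psi$ is a weak equivalence; the spaces of morphisms to and from
$[0]$ are points on both sides. Proposition~\ref{BAR} is unchanged.

\vskip .2cm
\noindent{\bf The main lemma.\ }
The hypothesis of Lemma~\ref{UNIT} now includes that
$\sigma_0\colon X[0]\to\ast$ is an injective weak equivalence, so $X[0]=\ast$.
In the proof of Lemma~\ref{FACTOR} we must check that $\E$ is pointed. We have
$X[0]=Z^0=B[0]=\ast$, so $j_0$ and $q_0$ are isomorphisms. If $n=0$ or $m=0$,
the right-hand map of the pullback square is therefore an isomorphism, and
$\E(n,m)\cong\D(n,m)=\ast$. Thus Lemmas \ref{FACTOR} and \ref{UNIT} hold.

\vskip .2cm
\noindent{\bf The homotopy inverse.\ }
Let $\D=\FC$ and let $Y$ be a homotopy $\D$-algebra. The space $WY[0]$ is
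weakly contractible but need not be a point, so we collapse it. The maps
$WY[0]\to WY[m]$ are split injections and define a constant subdiagram of
$WY$. Put
$$QY[m]=WY[m]\,/\,WY[0].$$
Then $WY\to QY$ is a weak equivalence and $QY[0]=\ast$. In dimension $k$ the
diagram $QY$ is a wedge of functors $\D_k(n,-)$, based at the zero morphisms.
For $m\geq 1$, composition with $p^m_1$ is a based injection
$\D_k(n,m)\to\D_k(n,1)$, so it is injective on the wedge. Hence $QY$ has
injective Segal maps, and Lemma~\ref{UNIT} gives natural weak equivalences
$$Y\xleftarrow{\ \varepsilon\ }WY\lra QY\xrightarrow{\ \eta\ }KQY.$$
If $Y$ is strict, then $Y[0]=\ast$, so $\varepsilon$ factors through $QY$ and
then through a natural weak equivalence of strict algebras $KQY\to Y$. So $KQ$
is a homotopy inverse of the inclusion $\alg{\D}\subseteq\halg{\D}$.

\vskip .2cm
This proves Theorem~\ref{MAIN 1} for pointed semi-theories.
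Section~\ref{COMPARISON} applies as written and gives the pointed versions of
Theorem~\ref{MAIN 2} and Corollary~\ref{RIGID}.

\end{document}
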